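\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title{Minimal continua in $S^2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a continuum $X\subset S^2$ is minimal for an orientation
preserving homeomorphism of $S^2$. Matsumoto and Nakayama showed that two
components of $S^2\setminus X$ are invariant, that no other is periodic, and
that the two have the same irrational Carath\'eodory rotation number. We prove
this from basic prime end theory, the Lefschetz formula and intersection
numbers modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a homeomorphism of $S^2$ preserving the orientation, and
$X$ is a minimal set of $f$ which is a {\em continuum}, that is, compact,
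connected and with more than one point. The model is the equator under an
irrational rotation, but $X$ may also be a pseudo-circle (\cite{Ha}), and it
may have infinitely many complementary components (\cite{MN}, Section 5).
Even so, the periodic components always behave as in the model.

We refer to the components of $S^2\setminus X$ as {\em domains}. They are
simply connected because $X$ is connected. A domain $U$ is {\em invariant}
when $fU=U$, and {\em wandering} when $f^nU\neq U$ for all $n\geq1$.

\begin{theorem}[Matsumoto--Nakayama \cite{MN}] \label{main}
Precisely two domains are invariant, and every other domain wanders. The two
invariant domains have one and the same Carath\'eodory rotation number, and
this number is irrational.
\end{theorem}

As usual, the two circles of prime ends are oriented in the same direction
around the sphere; see Section 3. With their boundary orientations the two
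numbers would be opposite, already in the model.

The proof in \cite{MN} depends on two substantial results. The first is the
theorem of Cartwright and Littlewood (\cite{CL}) that, when the frontier of a
domain has no fixed point, every fixed prime end is an attractor or a
repellor. The second, quoted for the equality of the rotation numbers, is the
work of Barge and Gillette (\cite{BG}). On that route one places both numbers
in a rotation interval (see also \cite{M}, \cite{HC}) and then realizes the
rationals of the interval by periodic points, using Brouwer theory (see also
\cite{K}). Koropecki and Passeggi (\cite{KP}) later extended the count of
invariant domains to fixed point free invariant continua in the chain
recurrent set, by developing a Poincar\'e--Bendixson theory of translation
lines.

None of these results is used below. They are replaced by one observation
(Lemma \ref{first}): {\em the forward iterates of a set which misses $fB$
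must meet $B$ before they can meet $fB$}. Applied to $f$ and to $f^{-1}$, it
produces paths that avoid one another. If a prime end were fixed, we would
get two loops in $S^2$ with odd intersection number. If the rotation numbers
differed, we would get two paths that exchange their order while crossing
$X$, without meeting there.

Several ingredients are borrowed. The trapping cross cut in Lemma
\ref{nonzero} goes back to \cite{CL}. Playing the forward and backward
returns of an invariant curve against each other is the idea of the first
lemma in Section 4 of \cite{MN}, where the above observation is implicit. Our
Lemma \ref{nonzero} is a version of that argument which needs only a single
cross cut. The index count and the passage to iterates follow \cite{MN}.
Ordering accessible points in the universal cover is a device of \cite{BG},
used also in \cite{HC}. What appears to be new is the direct comparison of
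the two circles of prime ends in Lemma \ref{equal}, which involves no
rotation set and no search for periodic points.

Section 2 lists the textbook facts that we need. Section 3 contains a lemma
of plane topology, and Theorem \ref{main} is proved in Section 4.

\section{Prime ends and intersection numbers}

Let $U$ be a domain, $\PP(U)$ its set of prime ends and
$\hat U=U\cup\PP(U)$ its Carath\'eodory compactification. A {\em cross cut}
is a compact arc which lies in $U$ except for its two end points, which lie
in $X$. We use the following classical facts (\cite{Mi}, Section 17;
\cite{P}, Chapter 2).

\begin{itemize}
\item[(P1)] $\hat U$ is a closed disc with boundary $\PP(U)$. If $fU=U$, then
$f\vert_U$ extends to an orientation preserving homeomorphism $\hat f$ of
$\hat U$.
\item[(P2)] A path $[0,1)\to U$ which converges in $S^2$ to a point of $X$
converges in $\hat U$ to a prime end, and distinct points of $X$ give
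distinct prime ends. Thus a cross cut $c$ defines an arc $\hat c$ dividing
$\hat U$ into two closed discs, the {\em sides} of $c$.
\item[(P3)] Every prime end has a neighbourhood basis formed by sides of
cross cuts whose diameters in $S^2$ tend to $0$.
\end{itemize}
The {\em Carath\'eodory rotation number} of an invariant domain $U$ is the
rotation number of $\hat f$ on $\PP(U)$. It vanishes exactly when some prime
end is fixed.

Let $\alpha$ and $\beta$ be compact paths in a surface, not necessarily
simple, neither of which passes through an end point of the other. Their
{\em intersection number} $\alpha\cdot\beta\in\Z/2$ is the parity of the
number of crossings after a small perturbation to general position. It is
additive under concatenation and can be computed in any neighbourhood of
$\alpha\cap\beta$. For two loops in $S^2$ it is $0$. For two paths in a
closed disc with end points on the boundary, it is $1$ if and only if the two
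pairs of end points are linked. Likewise, if $\alpha$ runs from $(x,1)$ to
$(y,0)$ and $\beta$ from $(x',1)$ to $(y',0)$ in the strip $\R\times[0,1]$,
then
\begin{equation} \label{strip}
\alpha\cdot\beta=[x<x']+[y<y'],
\end{equation}
where a bracket is $1$ if the inequality holds and $0$ if not.

\section{Paths across a continuum}

No dynamics is involved in this section. Take two distinct domains $U$ and
$V$, and points $a\in U$ and $b\in V$. Let $\pi:\tilde A\to A$ be the
universal cover of the annulus $A=S^2\setminus\{a,b\}$, and $T$ a generator
of the deck group. The inclusion of $U\setminus\{a\}$ in $A$ is a homotopy
equivalence, so $\pi^{-1}(U\setminus\{a\})$ is the interior of the universal
cover of $\hat U\setminus\{a\}$. We call the boundary of that cover the
{\em prime end line} of $U$, and identify it with $\R$ so that $T$ acts by
$x\mapsto x+1$. We do the same for $V$. This gives the orientations of
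$\PP(U)$ and $\PP(V)$ meant in Theorem \ref{main}.

A {\em passage} is a lift $\ell$ to $\tilde A$ of a path $(0,1)\to A$ which
tends to $a$ at $0$ and to $b$ at $1$. Cutting $\ell$ at its first and last
points in $\pi^{-1}X$, we write it as a concatenation
$\ell=\sigma\delta\tau$. The middle part $\delta$, possibly a point, is the
{\em core} of $\ell$. Apart from the cutting points, $\sigma$ lies over $U$
and $\tau$ over $V$. By (P2), $\sigma$ ends at a point $s(\ell)\in\R$ of the
prime end line of $U$, and $\tau$ starts at a point $t(\ell)\in\R$ of the
prime end line of $V$.

\begin{lemma} \label{order}
Suppose that each of two passages $\ell$ and $\ell'$ misses the core of the
other. If $s(\ell)<s(\ell')$, then $t(\ell)\leq t(\ell')$.
\end{lemma}

{\bf Proof}.
Suppose that $t(\ell)>t(\ell')$, and write $\ell=\sigma\delta\tau$ and
$\ell'=\sigma'\delta'\tau'$. Remove from $S^2$ small open round discs about
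$a$ and $b$ whose closures miss $X$ and the projections of both cores. The
remaining annulus lifts to a strip, whose edges we order in the direction of
$T$. Shorten $\sigma,\sigma'$ so that they start at their last points $x,x'$
on the edge over $U$, and $\tau,\tau'$ so that they stop at their first
points $y,y'$ on the edge over $V$. After a slight move near the edges we
have $x\neq x'$ and $y\neq y'$.

Now $\sigma$ and $\sigma'$ cross a second strip, bounded by the edge over $U$
and the prime end line of $U$. Similarly $\tau$ and $\tau'$ cross a third.
Formula (\ref{strip}) in the three strips gives
$$
\ell\cdot\ell'=[x<x']+[y<y'],\qquad
\sigma\cdot\sigma'=[x<x']+1,\qquad
\tau\cdot\tau'=[y<y'].
$$
By hypothesis $\ell$ and $\ell'$ meet only in $\sigma\cap\sigma'$ and
$\tau\cap\tau'$. These are compact sets lying over $U$ and over $V$, so it
does not matter in which strip their crossings are counted. Hence
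$\ell\cdot\ell'=\sigma\cdot\sigma'+\tau\cdot\tau'$, which is incompatible
with the values above.
\qed

\section{Minimal continuum}

Being minimal and infinite, $X$ contains no periodic point, and every forward
or backward orbit in $X$ is dense in $X$. Moreover {\em $X$ is minimal for
$f^N$ whenever $N\neq0$}. Indeed, if $Y\subset X$ is minimal for $f^N$, then
the finitely many sets $f^iY$ are closed, are pairwise equal or disjoint, and
cover $X$. As $X$ is connected, $Y=X$.

\begin{lemma} \label{first}
Let $g=f^N$ with $N\neq0$, and let $B$ be a closed disc centred at a point of
$X$. If a set $E$ meets $X$ and misses $gB$, then there is $n\geq0$ such that
$g^nE$ meets $B$ and $E\cup gE\cup\cdots\cup g^nE$ misses $gB$.
\end{lemma}

{\bf Proof}.
By minimality $g^nE$ meets $B$ for some $n\geq0$. Take the least such $n$.
Then $g^kE\cap gB=g(g^{k-1}E\cap B)=\emptyset$ for $1\leq k\leq n$.
\qed

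\begin{lemma} \label{nonzero}
If $U$ is an invariant domain, then $\hat f$ fixes no prime end of $U$.
\end{lemma}

{\bf Proof}.
Suppose that $\hat f\xi=\xi$. Since $f$ has no fixed point in $X$, every
cross cut of small enough diameter is disjoint from its image. So (P3) gives
a cross cut $c$ with $c\cap fc=\emptyset$, having a side $D\ni\xi$ with
$D\cup\hat fD\neq\hat U$. The arcs $\hat c$ and $\hat f\hat c$ are disjoint
by (P2), and $D$ and $\hat fD$ share the point $\xi$. Hence one of these
discs contains the other. Replacing $f$ by $f^{-1}$ if necessary, we have
$\hat fD\subset D\setminus\hat c$. Thus the cross cuts $c_k=f^kc$ ($k\in\Z$)
bound a strictly decreasing sequence of discs $\hat f^kD$.

Let $p_0$ be an end point of $c$. The points $p_k=f^kp_0$ are distinct. Since
$\hat f$ preserves the orientation, the corresponding ends $\xi_k$ of the
arcs $\hat c_k$ lie on $\PP(U)$ in the order of their indices. For $i<j$, say
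that a path has {\em type} $(i,j)$ if it leaves $p_i$ along $c_i$, travels in
$U$ between $c_i$ and $c_j$, and reaches $p_j$ along $c_j$. Such a path meets
$X$ only at $p_i$ and $p_j$, and paths of types $(i,j)$ and $(k,l)$ are
disjoint when $j<k$.

Choose paths $\alpha$, $\beta$, $\gamma$ of types $(0,2)$, $(-1,1)$, $(0,1)$
respectively. The pairs $\{\xi_0,\xi_2\}$ and $\{\xi_{-1},\xi_1\}$ are
linked, so $\alpha\cdot\beta=1$. This holds in $S^2$ as well as in $\hat U$,
because $\alpha\cap\beta$ is a compact subset of $U$. Put
$$
\Gamma_+=\bigcup_{k\geq2}f^k\gamma,\qquad
\Gamma_-=\bigcup_{k\leq-2}f^k\gamma.
$$
Comparing types, we see that $\Gamma_+$ misses $\beta\cup\Gamma_-$ and that
$\Gamma_-$ misses $\alpha$. Take a closed disc $B$ centred at $p_0$, so small
that $B$ misses $fB\cup\beta\cup f^{-2}\gamma$ and $fB$ misses
$\alpha\cup f^2\gamma$.

Lemma \ref{first}, for the map $f$, the disc $B$ and the set $f^2\gamma$,
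gives a path in $\Gamma_+$ from $p_2$ to $B$ which misses $fB$. Continuing it
inside $B$, we get a path
$$
\alpha'\subset(\Gamma_+\cup B)\setminus fB\quad\mbox{from $p_2$ to $p_0$}.
$$
The proof of that lemma applies to any neighbourhood of a point of $X$. For
the map $f^{-1}$, the neighbourhood $fB$ and the set $f^{-2}\gamma$, it gives
in the same way a path
$$
\beta'\subset(\Gamma_-\cup fB)\setminus B\quad\mbox{from $p_{-1}$ to $p_1$}.
$$
Then $\alpha'$ misses $\beta\cup\beta'$, and $\beta'$ misses $\alpha$. So the
loops $\alpha\cup\alpha'$ and $\beta\cup\beta'$ have intersection number
$\alpha\cdot\beta=1$, which is impossible in $S^2$.
\qed

\bigskip
Next we use the fixed point index. It is local, additive and topologically
invariant, and for a self-map of a compact surface, possibly with boundary,
the total index is the Lefschetz number (\cite{D}, Chapter VII).

\begin{lemma} \label{two}
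There are exactly two invariant domains, and each contains a fixed point of
$f$.
\end{lemma}

{\bf Proof}.
The fixed point set of $f$ is compact and misses $X$. So it is contained in
finitely many domains, and a domain that meets it is invariant. If $U$ is any
invariant domain, then by Lemma \ref{nonzero} the index of $f$ in $U$ is the
total index of $\hat f$ on the disc $\hat U$, namely $1$. The total index of
$f$ on $S^2$ is $2$.
\qed

\begin{lemma} \label{equal}
The two invariant domains $U$ and $V$ have the same Carath\'eodory rotation
number.
\end{lemma}

{\bf Proof}.
Use the notation of Section 3, with fixed points $a\in U$ and $b\in V$. A
lift $F$ of $f\vert_A$ commutes with $T$. On the two prime end lines it
induces lifts $F_U$ and $F_V$ of the two circle homeomorphisms. We show that
their translation numbers $\rho_U$ and $\rho_V$ agree. Suppose, say, that
$\rho_U>\rho_V$, and choose integers $N>0$ and $m$ with
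$N\rho_V<m<N\rho_U-2$. Then the lift $G=T^{-m}F^N$ of $g=f^N$ satisfies
\begin{equation} \label{twist}
G_U(x)>x+2\quad\mbox{and}\quad G_V(x)<x\qquad\mbox{for all }x\in\R.
\end{equation}

Let $E_a$ and $E_b$ be shortest geodesic arcs from $a$ and from $b$ to $X$.
Each meets $X$ only at its far end. Since $X$ is infinite, there is a small
closed disc $B$ centred at a point of $X$ such that $gB$ and $g^{-1}B$ both
miss $B\cup E_a\cup E_b$. In particular $B\subset A$. Fix a lift $\tilde B$
of $B$.

By Lemma \ref{first}, there are iterates $g^iE_a$ and $g^jE_b$ which meet $B$
and miss $gB$. These arcs still start at $a$ and $b$, and meet $X$ only at
their far ends. Stop each at its first point in $B$, and join the two points
inside $B$. The resulting path from $a$ to $b$ lifts to a passage $\ell$
through $\tilde B$. The same construction with $g^{-1}$ in place of $g$ gives
a passage $\ell'$. We have:
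\begin{itemize}
\item[(1)] the cores of $\ell$ and $\ell'$ lie in $\tilde B$, and neither
passage meets another lift of $B$;
\item[(2)] $\pi\ell$ misses $gB$, and $g(\pi\ell')$ misses $B$.
\end{itemize}
By (\ref{twist}) the interval from $s(\ell')$ to $s(G\ell')=G_U(s(\ell'))$
has length greater than $2$. As $s(T^k\ell)=s(\ell)+k$, there is an integer
$k\neq0$ such that
$$
s(\ell')<s(T^k\ell)<s(G\ell').
$$
Lemma \ref{order} applies to the pair $\ell'$, $T^k\ell$ by (1). It applies
to the pair $T^k\ell$, $G\ell'$ by (2), since their cores lie over $B$ and
$gB$ respectively. Therefore
$$
t(\ell')\leq t(T^k\ell)\leq t(G\ell')=G_V(t(\ell')),
$$
contrary to (\ref{twist}).
\qed

\bigskip
{\bf Proof of Theorem \ref{main}}.
Lemmas \ref{two} and \ref{equal} give exactly two invariant domains $U$ and
$V$, with a common rotation number $\rho\in\R/\Z$. Let $n\geq1$. Since $X$ is
minimal for $f^n$, the lemmas hold for $f^n$ too. By Lemma \ref{two}, $f^n$
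preserves no domain besides $U$ and $V$, and by Lemma \ref{nonzero},
$n\rho\neq0$. As $n$ is arbitrary, all other domains wander and $\rho$ is
irrational.
\qed

\end{document}
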